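# Relaxation of an Anderson insulator mediated by a mobile impurity at arbitrarily strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one clean particle interacting with a finite density of Anderson localized hardcore bosons. Simulations indicate that the impurity slowly delocalizes the insulator, but leave open whether stronger disorder or interactions produce stable many-body localization. We treat this question rigorously in the setting of the avalanche test, where one end of the chain is weakly coupled to an infinite temperature bath. For every disorder strength and almost every interaction strength, density correlations at distance $x$ from the bath decay within a time $\max(\rho,1-\rho)^{-x}$, up to a subexponential factor, where $\rho$ is the filling. The exponent is independent of disorder and interaction, and is at most half of the value needed for stability against avalanches. An initial density wave is also forgotten well before the threshold time. For the isolated chain, we bound the tails of integrals of motion from below with the same exponent.

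## I. Introduction

Interacting quantum systems usually thermalize, and many-body localization (MBL) is the most studied exception [1]. It is characterized by integrals of motion with rapidly decaying tails. These have been constructed in strongly disordered spin chains, under an assumption on level statistics or for special distributions of couplings [2,3]. The main threat to MBL is an avalanche started by a thermal inclusion [4]. Stability against it is commonly tested by attaching a bath to one end of a chain [5,6]. At half filling, stability requires the relaxation time at distance $x$ to grow faster than $4^x$.

The proofs of MBL do not cover mixtures in which one species feels no disorder. The clean species may act as a bath, or it may itself become localized through the MBL proximity effect [7]. This competition has been probed with ultracold atoms [8].

The smallest such bath is a single impurity in an Anderson insulator. Krause et al. found that it can restore ergodicity at weak disorder [9]. Brighi et al. reported MBL at interaction $U=12$ and disorder $W=6.5$ [10,11]. Sierant, Chanda, Lewenstein and Zakrzewski followed the same system to longer times and saw gradual delocalization instead, on a time scale growing exponentially with distance [12]. They left open whether larger $U$ or $W$ gives MBL, and pointed to a connection with avalanches. Later work supports the proximity effect at a low density of clean particles [13] and finds localization of a related mobile hole at strong disorder [14]. All of these conclusions rest on numerics or perturbative estimates.

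Here we show that increasing $U$ or $W$ cannot make the insulator pass the avalanche test. For every $W$ and almost every $U$, density correlations at site $x$ of a chain of length $L$ decay within the time

$$
\tau_x=\max(\rho,1-\rho)^{-x}\,e^{C\ln^2L}. \tag{1}
$$

Only $C$ depends on $W$ and $U$. Without the impurity, the exponent itself diverges with $W$. This extends the delocalizing action of the impurity found in Ref. [12] to all disorder strengths and arbitrarily long chains. The price is that our relaxation results involve a bath on one site. We do not prove that the isolated chain thermalizes.

The mechanism is as follows. The impurity crosses an empty stretch of the lattice freely, whatever the disorder, and supplies the energy for the first particle behind it to hop. The void can therefore grow one particle at a time, and its only exponential cost is its equilibrium probability. This picture combines Mott's assisted hopping [15] with the idea that rare density fluctuations undermine localization [16]. We make it rigorous with Cartan's estimate [17] and canonical paths [18], which Temme applied to quantum relaxation [19]. The new ingredient is a nonperturbative lower bound on the hopping amplitude in a many-body background.

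Section II defines the model. Section III treats the scattering of the impurity, and Sec. IV derives from it an inequality for the conserved quantities of the isolated chain. We obtain the relaxation times in Sec. V, compare them with the avalanche threshold in Sec. VI, and conclude in Sec. VII. Two auxiliary estimates are proved in the appendices.

## II. The model

We set the tunneling amplitude to one and take the Hamiltonian of Refs. [9–12],

$$
H=\sum_{i=1}^{L-1}\big(d_i^\dagger d_{i+1}+c_i^\dagger c_{i+1}+\mathrm{H.c.}\big)+\sum_{i=1}^L\big(h_i+Uc_i^\dagger c_i\big)n_i . \tag{2}
$$

Both species are hardcore bosons, and $n_i=d_i^\dagger d_i$. The potentials $h_1,h_2,\dots$ are independent and uniform on $[-W,W]$. The impurity is either in the bath or in the chain. The Hilbert space is therefore $\mathcal H_0\oplus\mathcal H_1$, with zero or one $c$-boson, and $H=H_0\oplus H_1$.

By the Jordan–Wigner transformation, $H_0$ describes free fermions with real orbitals $\phi_\mu$ and energies $\epsilon_\mu$. Let $x_\mu$ be a site where $|\phi_\mu|$ is largest, and order the orbitals so that $x_1\le\dots\le x_L$. A configuration $a\subset\{1,\dots,L\}$ of occupied orbitals defines an eigenstate $|a\rangle$ with energy $E_a$. We write $|y,a\rangle=c_y^\dagger|a\rangle$.

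Appendix A provides constants $\Gamma>0$ and $C$, and a length $\ell=O(\ln L)$, with the following properties. Put $\gamma=\min(\Gamma,1)/3$. Almost surely, for all large $L$, the spectrum of $H_0$ is simple and:

- **(P1)** $|\phi_\mu(y)|\le L^5e^{-\Gamma|y-x_\mu|}$. For every $r$, at most $r+\ell$ orbitals have $x_\mu\le r$.
- **(P2)** If $x_\mu\le\ell$, then $|\phi_\mu(1)|\ge L^{-C}$.
- **(P3)** If $x_\mu>\ell$, there is an orbital $\nu=\nu(\mu)$ with $x_\mu-\ell\le x_\nu<x_\mu$, $\;|\epsilon_\mu-\epsilon_\nu|\le\gamma^2/4$, and $\max_{y\le x_\mu}|\phi_\mu(y)\phi_\nu(y)|\ge L^{-C}$.

The bath has infinite temperature and filling $\rho$, and exchanges both species with site 1. Observables obey $\dot O=i[H,O]+\kappa\mathcal DO$, where

$$
\mathcal DO=\sum_K\Big(K^\dagger OK-\tfrac12\{K^\dagger K,O\}\Big),\qquad 
K\in\{\sqrt{1-\rho}\,d_1,\ \sqrt\rho\,d_1^\dagger,\ A,\ A^\dagger\}. \tag{3}
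$$

Here $A=\sum_a|1,a\rangle\langle a|$ moves the impurity from the bath to site 1. The exchange $d_i\leftrightarrow d_i^\dagger$ maps $(\rho,h,U)$ to $(1-\rho,-h,-U)$, up to irrelevant energy shifts. We therefore assume $1/L\le\rho\le1/2$, and allow $\rho$ to depend on $L$.

Call a Hermitian operator *conserved* if it commutes with $H$ and with both particle numbers $N_d,N_c$. Let $\mathcal P$ be the projection onto such operators, given by averaging over the three unitary groups they generate. We work in the weak coupling limit $\kappa\to0$ at fixed $\tau=\kappa t$ [20]. After averaging over fast oscillations,

$$
O(\tau)=e^{\tau\mathcal{PDP}}\mathcal PO,\qquad \|O(\tau)\|\le\|O\|. \tag{4}
$$

States evolve by the dual map.

The thermal weight is $\hat w=\rho^{N_d}(1-\rho)^{L-N_d}$, with $w(a)=\langle a|\hat w|a\rangle$. Its trace is 1 on $\mathcal H_0$ and $L$ on $\mathcal H_1$. The relations $(1-\rho)d_1\hat w=\rho\hat wd_1$ and $[A,\hat w]=0$ make $\hat w$ stationary and $\mathcal{PDP}$ self-adjoint for the scalar product $(O,O')=\mathrm{Tr}(\hat wOO')$. The associated quadratic form is

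$$
\mathcal E(O)=-(O,\mathcal DO)=\tfrac12\sum_K\mathrm{Tr}\big(\hat w\,[K,O]^\dagger[K,O]\big). \tag{5}
$$

It measures the squared tail of $O$ at site 1. Since $\lambda e^{-2\lambda\tau}\le1/\tau$ for $\lambda\ge0$, the spectral theorem gives

$$
\mathcal E(O(\tau))\le(L+1)\|O\|^2/\tau. \tag{6}
$$

For each $L$ we also fix a density matrix $\sigma$ on $\mathcal H_0$, to be used as an initial state. Neither $\sigma$ nor $\rho$ may depend on $U$.

We say that a bound holds **generically** if the following is true for every $W>0$, almost every disorder realization, and all $U$ outside a set of Hausdorff dimension zero. For each $p>0$ there is a constant $C$ such that the bound holds for all large $L$, uniformly in the operators, positions and times involved. By Fubini's theorem, such a bound holds almost surely for almost every fixed $U$. Constants change from line to line. Since $p$ is arbitrary, we absorb roots and fixed powers of $L$ into the error $L^{-p}$.

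## III. Scattering of the impurity

In this section we show that an impurity released at site 1 can move the first $d$-boson, however far away it is. The chain is isolated here.

Let $\mu=\min a$ and suppose $x\equiv x_\mu>\ell$. Let $b$ be obtained from $a$ by replacing $\mu$ with $\nu(\mu)$, which is necessarily empty. We call $a\to b$ a *hop* and define

$$
X(E)=\langle1,b|G|1,a\rangle,\qquad G=(E-H_1)^{-1},\qquad T_{ab}=\sup_{\mathrm{Im}E\ge1/(5L)}|X(E)|. \tag{7}
$$

Call a compactly supported probability measure *regular* if, for some $\beta>0$, every disc of radius $t$ has mass at most $Ct^\beta$. We will prove that for every regular measure $m$ on the real $U$ axis and every $p$,

$$
m\{U:\ T_{ab}<e^{-C\ln^2L}\}\le L^{-p-4} \tag{8}
$$

for large $L$, with the same $C$ for all hops.

We use the following form of Cartan's estimate, proved in App. B. Let $D$ be an open rectangle, $Y\subset D$ a compact set and $m$ a regular measure on $Y$. If $f$ is analytic in $D$, with $|f|\le e^\Lambda$ and $\max_Y|f|\ge e^{-\Lambda}$ for some $\Lambda\ge1$, then

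$$
m\{|f|<\delta\}\le C\delta^{c/\Lambda}. \tag{9}
$$

The constants $c,C>0$ depend only on $D$, $Y$ and $m$.

*Complex momenta.* Parametrize the energy by the momenta of the impurity before and after the collision, $E=E_a+2\cos k=E_b+2\cos k'$. For $q=k+k'$ and $q'=k-k'$ this reads $4\sin(q/2)\sin(q'/2)=\epsilon_\mu-\epsilon_\nu$. We take $q=\xi-i\theta$ as the independent variable and set

$$
q'=2\arcsin\frac{\epsilon_\mu-\epsilon_\nu}{4\sin(q/2)}.
$$

We need the strip $\mathcal S=\{\gamma<\theta<3\gamma\}$ and the rectangle $\mathcal R=\{|\xi-\pi|\le2,\ 1/L\le\theta\le3\gamma\}$. On both, $|\sin(q/2)|\ge\gamma/2$. By (P3), $q'$ is analytic there and $|q'|\le\gamma/3$.

For $|\xi-\pi|\le2$ and $0\le\theta\le3\gamma$ we also have $|dq'/dq|=|\cot(q/2)\tan(q'/2)|\le1/2$, and $q'$ is real at $\theta=0$. Thus $|\mathrm{Im}\,q'|\le\theta/2$ on $\mathcal R$. The rates $\alpha=-\mathrm{Im}\,k$ and $\alpha'=-\mathrm{Im}\,k'$ then satisfy

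$$
\alpha+\alpha'=\theta,\qquad \theta/4\le\alpha,\alpha'\le\Gamma,\qquad \mathrm{Im}E=2\sin(\mathrm{Re}\,k)\sinh\alpha\ge\theta/5. \tag{10}
$$

*Upper bound.* Let $G_0$ be the resolvent at $U=0$. On $\mathcal R$,

$$
G_0|1,a\rangle=\sum_yg_k(y)|y,a\rangle,\qquad g_k(y)=\frac{\sin k(L+1-y)}{\sin k(L+1)},\qquad |g_k(y)|\le6e^{-\alpha y},
$$

where the last bound uses $\alpha\ge1/(4L)$. The interaction is $UV$, where $V=\sum_yn_yc_y^\dagger c_y$ is a projector on $\mathcal H_1$. Since $a\ne b$, the resolvent identity gives

$$
X=Ue^{-iqx}f(q,U),\qquad f(q,U)=e^{iqx}\langle1,b|G_0V(1+UG)VG_0|1,a\rangle. \tag{11}
$$

All orbitals in $a$ are centered at or beyond $x$. By (P1), $\langle a|n_y|a\rangle\le L^{11}e^{-2\Gamma(x-y)}$ for $y\le x$. Hence

$$
\|VG_0|1,a\rangle\|^2=\sum_y|g_k(y)|^2\langle a|n_y|a\rangle\le36L^{12}e^{-2\alpha x}.
$$

The same estimate holds for $\langle1,b|G_0V$, with $\alpha'$ and $x-\ell$ in place of $\alpha$ and $x$. The exponentials in $x$ cancel against $|e^{iqx}|=e^{\theta x}$, so on $\mathcal R$

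$$
|f(q,U)|\le L^C(1+|U|\,\|G\|). \tag{12}
$$

*First order in the interaction.* At $U=0$ the other particles drop out, because $\langle b|n_y|a\rangle=\pm\phi_\mu(y)\phi_\nu(y)$ with a sign independent of $y$. For $j=L+1-y$, define

$$
u_j=\phi_\mu(y)\phi_\nu(y),\qquad \hat u(q)=\sum_{j=1}^Lu_j\cos qj,\qquad F(q)=e^{-iq(L+1-x)}\big[\hat u(q)-\hat u(q')\big].
$$

From $2\sin kj\,\sin k'j=\cos q'j-\cos qj$ and $|\sin z|\le e^{|\mathrm{Im}z|}$, we get $|f(q,0)|\ge|F(q)|/2$ on $\mathcal R$. On $\mathcal S$, the function $F$ is analytic and $2\pi$-periodic. It is bounded there by $2\sum_y|\phi_\mu(y)|e^{\theta(x-y)}\le2L^6$.

For a lower bound, let $M$ be the maximum of $|\hat u|$ on the line $\theta=2\gamma$. Taking Fourier coefficients on this line gives $M\ge\frac12|u_j|e^{2\gamma j}$ for every $j$. By (P3),

$$
M\ge L^{-C}e^{2\gamma(L+1-x)}.
$$

Since $\hat u$ is even and periodic, $|\hat u|\le M$ throughout $|\theta|\le2\gamma$. Orthogonality of the orbitals gives $\hat u(0)=0$. The Schwarz lemma in the disc of radius $2\gamma$ then yields $|\hat u(q')|\le M/6$. It follows that $|F|\ge L^{-C}$ somewhere on the line $\theta=2\gamma$.

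Apply Eq. (9) to $F$ with $\Lambda=C\ln L$. Take for $Y$ the segment $0\le\xi\le2\pi$ of this line, and take the uniform measure on its part $|\xi-\pi|\le1$. We obtain a point $q_0$ in that part with

$$
|f(q_0,0)|\ge L^{-C}. \tag{13}
$$

*Arbitrary interaction.* At $q_0$ we have $\mathrm{Im}E\ge2\gamma/5$. Hence $G$ is analytic in $U$ for $|\mathrm{Im}\,U|<\gamma/5$, with $\|G\|\le5/\gamma$. By Eqs. (12) and (13), we can apply Eq. (9) to $U\mapsto f(q_0,U)$ with $\Lambda=C\ln L$. We take for $Y$ a real interval containing 0 and the support of $m$. Outside a set of $m$-measure $L^{-p-4}$, we find

$$
|f(q_0,U)|\ge e^{-C\ln^2L},\qquad |U|\ge L^{-C}.
$$

Fix such a $U$. It remains to remove the factor $e^{-\theta x}$ in Eq. (11). On $\mathcal R$ we have $\|G\|\le5L$, so $|f|\le L^C$. Seen from $q_0$, the side $\theta=1/L$ has harmonic measure $\eta$ bounded below uniformly in $L$. The two-constants theorem [21] gives

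$$
|f(q_0,U)|\le L^{C(1-\eta)}\Big(\max_{\theta=1/L}|f|\Big)^{\eta}.
$$

Thus $|f|\ge e^{-C\ln^2L}$ at some point of that side. There $|e^{-iqx}|\ge e^{-1}$ and $\mathrm{Im}E\ge1/(5L)$, which proves Eq. (8).

The amplitude of a hop therefore suffers no exponential suppression with the length of the void, whatever the arrangement of the particles behind it.

## IV. Conserved quantities of the isolated chain

We now join hops into paths. A conserved operator $O$ is diagonal on $\mathcal H_0$, say $O|a\rangle=o(a)|a\rangle$. Let $a^{>r}$ be the configuration obtained by emptying all orbitals centered at or before $r$. We show that, generically, every conserved $O$ satisfies

$$
\sum_aw(a)\,|o(a)-o(a^{>r})|^2\le e^{C\ln^2L}(1-\rho)^{-r}\,\mathcal E(O)+L^{-p}\|O\|^2. \tag{14}
$$

The *path* of $a$ is defined as follows. The particle with the lowest label hops repeatedly until its center is at most $\ell$, and is then removed. We repeat this until the chain is empty. The path has at most $L^2$ steps, visits no configuration twice, and passes through every $a^{>r}$.

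Call $a$ *blocked* if some hop on its path has $T<e^{-C\ln^2L}$. Neither the paths nor the weights $P(a)=w(a)+\langle a|\sigma|a\rangle$ depend on $U$. By Eq. (8), the $m$-average of the total blocked weight is at most $2L^{-p-2}$. Markov's inequality and the Borel–Cantelli lemma then give, for $m$-almost every $U$ and all large $L$,

$$
\sum_{a\ \mathrm{blocked}}P(a)\le L^{-p}. \tag{15}
$$

Consider the values of $U$ for which, for some integer $p$, no integer $C$ makes Eq. (15) eventually true. They form a Borel set that is null for every regular $m$. By Frostman's lemma, a Borel set of positive Hausdorff dimension supports a regular measure [22]. So Eq. (15) holds generically.

Next we bound the change of $o$ in one step. Put

$$
\chi_a=[O,A]|a\rangle=(O-o(a))|1,a\rangle,\qquad \Delta(a)^2=\|\chi_a\|^2+\|[O,d_1]|a\rangle\|^2.
$$

Equation (5) implies

$$
\sum_aw(a)\Delta(a)^2\le4\mathcal E(O). \tag{16}
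$$

For a hop $a\to b$, the identity $\langle1,b|[O,G]|1,a\rangle=0$ reads

$$
[o(b)-o(a)]X(E)=\langle1,b|G|\chi_a\rangle-\langle\chi_b|G|1,a\rangle.
$$

Therefore $|o(a)-o(b)|\,T_{ab}\le5L[\Delta(a)+\Delta(b)]$. For the removal of a particle from orbital $\mu$, the matrix element $\langle a\setminus\mu|[O,d_1]|a\rangle$ gives $|o(a)-o(a\setminus\mu)|\,|\phi_\mu(1)|\le\Delta(a)$, and (P2) applies.

Let $\Pi_r(a)$ be the set of configurations visited before $a^{>r}$ is reached. Adding the steps and using the Cauchy–Schwarz inequality, we obtain for every unblocked $a$

$$
|o(a)-o(a^{>r})|^2\le e^{C\ln^2L}\sum_{b\in\Pi_r(a)}\Delta(b)^2. \tag{17}
$$

It remains to count the paths through a given $b\in\Pi_r(a)$. The lowest particle of $b$ started in some orbital $\mu$, with $\mu\le r+\ell$ by (P1). The other particles of $b$ have not moved. Thus $b$ and $\mu$ determine the occupations of the orbitals $\mu,\dots,L$ in $a$. Summing $w(a)$ over the first $\mu-1$ occupations gives $w(b)(1-\rho)^{-(\mu-1)}$. Hence

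$$
\sum_{a:\ b\in\Pi_r(a)}w(a)\le L\,2^\ell(1-\rho)^{-r}w(b). \tag{18}
$$

Now multiply Eq. (17) by $w(a)$, sum over unblocked $a$, and use Eqs. (16) and (18). By Eq. (15), blocked configurations add at most $4L^{-p}\|O\|^2$. This proves Eq. (14). Its only exponential factor is the inverse probability of a void of length $r$.

Finally, consider the overlap of $O$ with the density at site $x$,

$$
I_x(O)=\mathrm{Tr}_{\mathcal H_0}[\hat w(n_x-\rho)O]=\sum_\lambda\phi_\lambda(x)^2\sum_aw(a)(\mathbf 1_{\lambda\in a}-\rho)\,o(a).
$$

Take $r=x+\ln^2L$. By (P1), the orbitals with $x_\lambda>r$ contribute at most $L^{11}e^{-2\Gamma\ln^2L}\|O\|$. For the others we may subtract $o(a^{>r})$ from $o(a)$, since under $w$ it is independent of $\mathbf 1_{\lambda\in a}$. The Cauchy–Schwarz inequality and Eq. (14) give, generically,

$$
|I_x(O)|^2\le e^{C\ln^2L}(1-\rho)^{-x}\,\mathcal E(O)+L^{-p}\|O\|^2. \tag{19}
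$$

Consequently, any conserved operator of norm one whose overlap with $n_x$ is at least an inverse power of $L$ has

$$
\mathcal E(O)\ge(1-\rho)^xe^{-C\ln^2L}.
$$

Stronger disorder cannot make the tails of the integrals of motion decay faster than this.

## V. Relaxation of the disordered bosons

In this section we couple the chain to the bath. First, let the $d$-bosons start in a product state $|s\rangle$ whose site occupations $s_i$ are independent with mean $\rho$. The impurity starts in the bath. The connected counterpart of the density correlation function of Ref. [12] is

$$
\mathcal C_x(\tau)=\frac{\overline{(s_x-\rho)\langle s|n_x(\tau)|s\rangle}}{\rho(1-\rho)}=\frac{I_x(n_x(\tau))}{\rho(1-\rho)},
$$

where the bar averages over $s$ at fixed disorder. The operator $n_x(\tau)$ is conserved in the sense of Sec. II. Inserting Eq. (6) into Eq. (19), we find that generically, for all $x$ and $\tau$,

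$$
\boxed{\;|\mathcal C_x(\tau)|\le\sqrt{\tau_x/\tau}+L^{-p},\qquad \tau_x=(1-\rho)^{-x}e^{C\ln^2L}.\;} \tag{20}
$$

This is the result announced in Eq. (1).

For comparison, at $U=0$ the occupation of orbital $\lambda$ relaxes at the rate $\phi_\lambda(1)^2$, so that

$$
\mathcal C_x(\tau)=\sum_\lambda\phi_\lambda(x)^4e^{-\phi_\lambda(1)^2\tau}.
$$

By (P1), this keeps its initial value until $\tau\sim e^{2\Gamma x}L^{-C}$, and $\Gamma$ can be taken arbitrarily large at large $W$ [24]. At strong disorder, one impurity therefore speeds up relaxation by an exponentially large factor.

Next we consider an individual initial state. Suppose that $\sigma$ contains at most $N$ $d$-bosons and that the impurity starts in the bath or on site 1. Put $w_N=\rho^N(1-\rho)^{L-N}$, and let $\sigma_{\rm th}$ be the restriction of $\hat w$ to $\mathcal H_0$. We claim that, generically, the evolved state obeys

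$$
\boxed{\;\|\sigma(\tau)-\sigma_{\rm th}(\tau)\|_1\le L^{-p}\qquad\text{for all }\tau\ge e^{C\ln^2L}/w_N.\;} \tag{21}
$$

After this time no observable remembers the initial state.

To prove Eq. (21), take any Hermitian $B$ with $\|B\|\le1$ and set $O=B(\tau)$. Every configuration with at most $N$ particles has weight at least $w_N$. Equations (15)–(17) with $r=L$ then give

$$
|\mathrm{Tr}(\sigma O)-o(\emptyset)|\le\big[e^{C\ln^2L}\mathcal E(O)/w_N\big]^{1/2}+L^{-p}.
$$

The same bound holds for $\sigma_{\rm th}$, by Eq. (14) and $(1-\rho)^{-L}\le1/w_N$.

If the impurity starts on site 1, the initial state is $A\sigma A^\dagger$. The expectation value changes by $\mathrm{Tr}(\sigma A^\dagger[O,A])$. By Eq. (16), the Hilbert–Schmidt norm of $[O,A]$ on states with at most $N$ particles is at most $[4\mathcal E(O)/w_N]^{1/2}$, which bounds this change. Using Eq. (6) and taking the supremum over $B$ proves Eq. (21).

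The $d$-bosons are moreover thermal whenever the impurity is found back in the bath. Let $Q$ project onto $\mathcal H_0$ and take $O=Q(\tau)$. By self-adjointness, the $\mathcal H_0$ block of $\sigma_{\rm th}(\tau)$ is diagonal with entries $w(a)o(a)$. The evolution is a positive operator for our scalar product and fixes the identity. The trace of this block is therefore

$$
(Q,Q(\tau))\ge\frac{(Q,\mathbb 1)^2}{(\mathbb 1,\mathbb 1)}=\frac1{L+1}.
$$

At the times in Eq. (21), Eq. (14) with $r=L$ shows that $o(a)$ is constant up to a mean square error $L^{-p}$. The normalized block is thus within $L^{-p}$ of $\sigma_{\rm th}$ in trace norm. By Eq. (21), the same is true for $\sigma(\tau)$.

One initial state of Ref. [12] is the density wave at filling $1/3$ with the impurity on the leftmost site. For a bath with $\rho=1/3$, it is forgotten within the time $(27/4)^{L/3}e^{C\ln^2L}$. For a dilute insulator with $\rho=N/L\to0$, we have $1/w_N\le(eL/N)^N$, and the whole chain relaxes in subexponential time.

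## VI. Comparison with the avalanche threshold

Let $S=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$ be the entropy per site. A single impurity adds no extensive entropy. An inclusion that has absorbed $x$ sites on each side has a level spacing proportional to $e^{-2Sx}$. According to the avalanche criterion, it stops growing only if the relaxation time increases faster than $e^{2Sx}$ [4,5].

The exponent in Eq. (20) is $-\ln(1-\rho)\le S$. The exponent in Eq. (21), for $N=\rho L$, is $S$. Both are at most half of the threshold value. The corresponding growth factors per site are:

| Filling | Correlations, Eq. (20) | Individual state, Eq. (21) | Needed for stability |
|---|---|---|---|
| $1/3$ | $\le1.5$ | $\le1.89$ | $>3.57$ |
| $1/2$ | $\le2$ | $\le2$ | $>4$ |

Numerical versions of the test use the slowest eigenvalue of the generator as a proxy for the relaxation of the farthest site [5,6]. We bound that relaxation directly, for an impurity that starts in the bath or next to it. We do not bound the slowest eigenvalue, which in this model may describe an impurity stranded behind many $d$-bosons.

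Thus the disordered bosons violate the stability condition at every filling and every disorder strength, for almost every $U$.

## VII. Conclusions

We have shown that a single clean impurity limits how well an Anderson insulator can shield itself from a bath. Density correlations decay, and a density wave is forgotten, on exponential time scales whose rates are bounded by entropy alone and lie below the avalanche threshold. In the isolated chain, the same bound constrains the tails of the integrals of motion. By the avalanche criterion, the possibility left open in Ref. [12], a stable MBL phase at larger $U$ or $W$, is excluded for generic $U$.

Equations (14) and (19)–(21) are proved. The step from the avalanche criterion to thermalization of an isolated chain is not. It remains a physical argument, and here it also assumes that a region hosting the impurity can act as a reservoir. We do not prove the subdiffusive growth of the mean square displacement seen in Ref. [12], and our method cannot certify a particular value such as $U=12$. The constants may be very large at strong disorder, so the results are compatible with apparent localization at accessible sizes. Finite coupling to the bath and quasiperiodic potentials remain to be treated.

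## Appendix A: Properties of the Anderson orbitals

We use one published input, the Kunz–Souillard bound [23,24]. For independent, identically distributed potentials with a bounded, compactly supported density, there are $C,\Gamma>0$ such that, uniformly in $L$,

$$
\mathbb E\sum_\mu|\phi_\mu(x)\phi_\mu(y)|\le Ce^{-\Gamma|x-y|}.
$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely for large $L$,

$$
\sum_{x,y,\mu}e^{\Gamma|x-y|}|\phi_\mu(x)\phi_\mu(y)|\le L^4.
$$

Since $|\phi_\mu(x_\mu)|\ge L^{-1/2}$, the decay bound in (P1) follows. Put $\ell_0=7\Gamma^{-1}\ln L$. An orbital centered in $[1,r]$ has weight at least $1-L^{-3}$ in $[1,r+\ell_0]$. The weights of all orbitals on a site add up to one, so there are at most $r+\ell_0+1$ such orbitals. This completes (P1).

To find $\nu(\mu)$, set $\omega_0=\gamma^2/4$. Choose finitely many energies $e$ in $[-2-W,2+W]$ such that every point of this interval is within $\omega_0/2$ of one of them. Write $e=v+2\cos\vartheta$ with $|v|\le W$, and fix $n$ with $2/\sqrt n\le\omega_0/8$.

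Suppose that $|h_y-v|\le\omega_0/8$ on a block of $n$ consecutive sites. Let $\psi(y)=e^{i\vartheta y}/\sqrt n$ on the block and zero elsewhere. The one-particle Hamiltonian $\mathfrak h$ then satisfies $\|(\mathfrak h-e)\psi\|\le\omega_0/4$. At least $3/4$ of the weight of $\psi$ lies on orbitals with $|\epsilon_\nu-e|\le\omega_0/2$. One of them has $|\phi_\nu(y)|\ge(2Ln)^{-1/2}$ at a site of the block. By (P1), its center is within $\ell_0$ of that site.

Such a block has a positive probability independent of $L$. For a large enough $C_1$, almost surely for large $L$, every interval of $C_1\ln L$ sites in the chain contains a block for each $e$. Set $\ell=2\ell_0+C_1\ln L+2$. If $x_\mu>\ell$, use the interval ending just before $x_\mu-\ell_0$ and the energy $e$ closest to $\epsilon_\mu$. This gives the first two conditions in (P3).

The one-step transfer matrices and their inverses have norm at most $2W+3$. With $\phi_\mu(0)=\phi_\mu(L+1)=0$, it follows that

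$$
|\phi_\mu(y)|+|\phi_\mu(y+1)|\ge L^{-C}\qquad\text{for }|y-x_\mu|\le\ell,\quad 0\le y\le L. \tag{A1}
$$

The case $y=0$ is (P2).

For the last condition in (P3), put $z=x_\nu$ and $\delta=\max_{y\le z}|\phi_\mu(y)\phi_\nu(y)|$. Then $|\phi_\mu(z)|\le\sqrt L\,\delta$. The Wronskian identity

$$
\phi_\mu(z+1)\phi_\nu(z)-\phi_\mu(z)\phi_\nu(z+1)=(\epsilon_\mu-\epsilon_\nu)\sum_{y\le z}\phi_\mu(y)\phi_\nu(y)
$$

gives $|\phi_\mu(z+1)|\le2L^{3/2}\delta$. Comparing with Eq. (A1), we obtain $\delta\ge L^{-C}$.

Simplicity of the spectrum follows by a standard argument (cf. Ref. [25]). The discriminant of $H_0$ is a polynomial in $h_1,\dots,h_L$. It is nonzero for $h_y=\lambda2^y$ with large $\lambda$, and hence nonzero almost surely.

## Appendix B: Small values of analytic functions

We prove Eq. (9), a standard variant of Cartan's estimate [17]. Map $D$ conformally onto the unit disc. The measure $m$ remains regular, and $Y$ lies in $|z|\le R<1$. The function $g=e^{-\Lambda}f$ satisfies $|g|\le1$ and $|g(z_*)|\ge e^{-2\Lambda}$ for some $z_*\in Y$.

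Let $z_1,\dots,z_n$ be the zeros of $g$ in $|z|\le(1+R)/2$, and write

$$
g(z)=g_1(z)\prod_{j=1}^n\frac{z-z_j}{1-\bar z_jz}.
$$

By the maximum principle, $|g_1|\le1$. At $z_*$, each factor in the product has modulus at most a constant smaller than one. Hence $n\le C\Lambda$ and $|g_1(z_*)|\ge e^{-2\Lambda}$.

The function $-\ln|g_1|$ is nonnegative and harmonic for $|z|<(1+R)/2$. Harnack's inequality bounds it by $C\Lambda$ on $Y$. Thus

$$
|f(z)|\ge e^{-C\Lambda}\prod_{j=1}^n|z-z_j|\qquad\text{on }Y.
$$

Choose $c$ so small that $cn/\Lambda\le\beta/2$. Hölder's inequality and the regularity of $m$ give

$$
\int|f|^{-c/\Lambda}\,dm\le C\max_j\int|z-z_j|^{-cn/\Lambda}\,dm\le C,
$$

and the final bound is immediate if $n=0$. Markov's inequality now yields Eq. (9).

## References

[1] D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[2] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

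[3] D. S. Borgnia et al., *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

[4] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[5] A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, and D. A. Huse, Phys. Rev. B **105**, 174205 (2022).

[6] D. Sels, Phys. Rev. B **106**, L020202 (2022).

[7] R. Nandkishore, Phys. Rev. B **92**, 245141 (2015).

[8] A. Rubio-Abadal et al., Phys. Rev. X **9**, 041014 (2019).

[9] U. Krause, T. Pellegrin, P. W. Brouwer, D. A. Abanin, and M. Filippone, Phys. Rev. Lett. **126**, 030603 (2021).

[10] P. Brighi, A. A. Michailidis, D. A. Abanin, and M. Serbyn, arXiv:2109.07332.

[11] P. Brighi, A. A. Michailidis, K. Kirova, D. A. Abanin, and M. Serbyn, arXiv:2111.08603.

[12] P. Sierant, T. Chanda, M. Lewenstein, and J. Zakrzewski, *Slow dynamics of a mobile impurity interacting with an Anderson insulator*, arXiv:2212.07107.

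[13] P. Brighi, M. Ljubotina, D. A. Abanin, and M. Serbyn, arXiv:2303.16876.

[14] M. S. Bahovadinov, A. A. Markov, and G. V. Shlyapnikov, arXiv:2609.36936.

[15] N. F. Mott, Philos. Mag. **19**, 835 (1969).

[16] W. De Roeck, F. Huveneers, M. Müller, and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).

[17] B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996).

[18] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989); P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[19] K. Temme, *Thermalization time bounds for Pauli stabilizer Hamiltonians*, arXiv:1412.2858.

[20] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[21] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[22] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995).

[23] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

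[24] M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[25] H. Abdul-Rahman and G. Stolz, J. Math. Phys. **56**, 121901 (2015).
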